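\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rc}[1]{\langle #1\rangle^{\triangleright}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Fix}{Fix}

\title[Factoring isometries into positive reflections]{Factoring isometries into positive reflections: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Consider a non-degenerate quadratic space over an ordered field whose
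  squares are dense among the positive elements. McCammond and Paolini
  proved that the products of positive reflections are the isometries
  of positive spinor norm, and they found the least number of factors
  for each of them. We give a short, self-contained proof of their
  theorem. The inductive step comes down to making one $2\times 2$
  determinant positive and then avoiding one hyperplane.
\end{abstract}

\maketitle

Let $(V,Q)$ be a finite-dimensional non-degenerate quadratic space over
an ordered field $\F$. Every isometry $f$ of $V$ is a product of
reflections, and by a theorem of Scherk \cite{scherk} the least number
of factors is $m$ or $m+2$, where $m$ is the rank of $\id-f$. The order
of $\F$ singles out the \emph{positive} reflections, namely those along
vectors $v$ with $Q(v)>0$. Which isometries are products of positive
reflections, and how many factors do they need? For $\F=\R$, the length
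problem was solved by Malzan \cite{malzan}, and again by Djokovi\'c
\cite{djokovic}, who also allowed degenerate forms. McCammond and
Paolini \cite[Theorem 4.11]{mp} answered both questions over every
\emph{square-dense} field, a class that contains all subfields of $\R$
and all real closed fields. The products of positive reflections are
the isometries of positive spinor norm. The least number of factors is
again $m$ or $m+2$, and it is determined by the signs that $Q$ takes on
$\im(\id-f)$ and by whether $f$ is an involution. We reprove this result
in full as Theorem~\ref{thm:main}.

We keep the plan of \cite{mp}, which is to split off one positive
reflection at a time with the help of the Wall form \cite{wall}. The
difficulty is to choose the reflection so that the remaining Wall form
still has a positive vector and is still non-symmetric. In \cite{mp},
the first property comes from a triangular basis lemma and a case
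analysis of $3\times3$ matrices. The second comes from perturbing a
pair of vectors simultaneously and from a rank argument in the dual
space (see Lemmas 2.4, 4.5, 4.6 and 4.8--4.10 there; numbers refer to
the arXiv version).

Section~\ref{sec:forms} replaces these steps with two observations. The
first property holds as soon as a $2\times2$ determinant is positive.
On an orthogonal pair of vectors this determinant is $Q(u)Q(x)$ plus a
square, and in the one non-trivial case the square dominates when $u$
is close to the cone $Q=0$. The second property holds for all $u$
outside a hyperplane. We need neither Scherk's theorem nor Wall's
parametrization of the orthogonal group, and the few facts about the
Wall form that we use are proved in Section~\ref{sec:wall}. Our
comparison is with \cite{mp}, the only earlier proof over square-dense
fields that we know. The two papers on the real case are known to us
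only through the abstract of \cite{djokovic}, so some of our steps may
have counterparts there.

\section{The Wall form and the spinor norm}
\label{sec:wall}

The material of this section is classical. It goes back to Wall
\cite{wall}; see also \cite[Chapter 11]{taylor} and \cite[Sections 1
and 2]{mp}, whose notation we adopt.

Write $\beta(x,y)=Q(x+y)-Q(x)-Q(y)$ for the polar form of $Q$, which is
non-degenerate by assumption. The word ``orthogonal'' and the symbol
$\perp$ always refer to $\beta$. If $Q(u)\neq0$, the reflection along
$u$ is
\[ r_u(x)=x-\frac{\beta(x,u)}{Q(u)}\,u. \]
For $f$ in the orthogonal group $O(V)$, set $\Fix(f)=\ker(\id-f)$ and
$\Mov(f)=\im(\id-f)$. The identity
$\beta(x,y-f(y))=\beta(x-f^{-1}(x),y)$ shows that
$\Mov(f)^\perp=\Fix(f)$. Since $x-f(x)$ determines $x$ modulo
$\Fix(f)$, the following definition makes sense.

\begin{definition}[Wall form and spinor norm]
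  The \emph{Wall form} of $f\in O(V)$ is the bilinear form $\chi_f$ on
  $\Mov(f)$ given by
  \[ \chi_f(x-f(x),v)=\beta(x,v) \qquad (x\in V,\ v\in\Mov(f)). \]
  The \emph{spinor norm} of $f$ is the class
  $\theta(f)=[\det\chi_f]\in\F^\times/(\F^\times)^2$, with
  $\theta(\id)=1$.
\end{definition}

The determinant is non-zero by part (a) of the next lemma.

\begin{lemma}\label{lem:wall}
  Let $f\in O(V)$.
  \begin{enumerate}[(a)]
  \item The form $\chi_f$ is non-degenerate.
  \item For $u,v\in\Mov(f)$, we have $\chi_f(u,u)=Q(u)$, and hence
    $\chi_f(u,v)+\chi_f(v,u)=\beta(u,v)$.
  \item The form $\chi_f$ is symmetric if and only if $f^2=\id$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  If $\chi_f(\cdot,v)=0$, then $\beta(\cdot,v)=0$ on $V$ and $v=0$.
  This is (a). For (b), put $u=x-f(x)$ and compute
  $Q(u)=2Q(x)-\beta(x,f(x))=\beta(x,u)=\chi_f(u,u)$. Finally,
  \[ \chi_f(x-f(x),y-f(y))=\beta(x,y)-\beta(x,f(y)), \]
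  and this is symmetric in $x$ and $y$ exactly when $f=f^{-1}$.
\end{proof}

Given a bilinear form $\chi$ on a space $W$ and a vector $u$ with
$\chi(u,u)\neq0$, put $\rc{u}=\{v\in W\mid\chi(u,v)=0\}$. Then
$W=\langle u\rangle\oplus\rc{u}$, and the projection onto the second
summand is
\[ \pi_u(v)=v-\frac{\chi(u,v)}{\chi(u,u)}\,u. \]

\begin{lemma}\label{lem:step}
  Let $f\in O(V)$, let $Q(u)\neq0$, and set $g=r_uf$.
  \begin{enumerate}[(a)]
  \item If $u\in\Mov(f)$, then $\Mov(g)$ is the hyperplane $\rc{u}$ of
    $(\Mov(f),\chi_f)$, and $\chi_g$ is the restriction of $\chi_f$.
  \item If $u\notin\Mov(f)$, then $u\in\Mov(g)$ and
    $\dim\Mov(g)=\dim\Mov(f)+1$.
  \item In both cases, $\theta(g)=[Q(u)]\,\theta(f)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For $x\in V$ and $v=x-f(x)$, we have
  \begin{equation}\label{eq:move}
    x-g(x)=v+\frac{\beta(f(x),u)}{Q(u)}\,u.
  \end{equation}
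  Suppose that $u\in\Mov(f)$. By Lemma~\ref{lem:wall}(b),
  \[ \beta(f(x),u)=\beta(x,u)-\beta(v,u)
     =\chi_f(v,u)-\beta(v,u)=-\chi_f(u,v). \]
  So $x-g(x)=\pi_u(v)$, and $\Mov(g)=\rc{u}$. For $y\in\rc{u}$ we get
  \[ \chi_g(\pi_u(v),y)=\beta(x,y)=\chi_f(v,y)=\chi_f(\pi_u(v),y), \]
  which proves (a). In a basis adapted to
  $\langle u\rangle\oplus\rc{u}$, the matrix of $\chi_f$ is block
  triangular, so (c) holds in this case.

  If $u\notin\Mov(f)=\Fix(f)^\perp$, some $x\in\Fix(f)$ has
  $\beta(x,u)\neq0$, and \eqref{eq:move} shows that $u\in\Mov(g)$. The
  remaining claims follow from the first case, applied to $f=r_ug$.
\end{proof}

By part (c), $\theta(r_{u_1}\dotsm r_{u_k})=[Q(u_1)\dotsm Q(u_k)]$, so
$\theta$ agrees with the usual spinor norm.

\section{Non-symmetric bilinear forms}
\label{sec:forms}

This section contains the core of the proof, and it involves no
isometries. Let $\chi$ be a bilinear form on a finite-dimensional
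$\F$-vector space $W$. In accordance with Lemma~\ref{lem:wall}(b), we
write
\begin{gather*}
  Q(u)=\chi(u,u), \qquad \beta(u,v)=\chi(u,v)+\chi(v,u), \\
  \gamma(u,v)=\chi(u,v)-\chi(v,u).
\end{gather*}
The form $\gamma$ is alternating, and $\beta$ may be degenerate on $W$.
A vector $u$ is \emph{positive} if $Q(u)>0$.

\begin{definition}[\cite{mp}]
  The ordered field $\F$ is \emph{square-dense} if every interval
  $(a,b)$ with $0<a<b$ contains a square.
\end{definition}

We first record that strict inequalities survive a small perturbation.
This is true over any ordered field.

\begin{lemma}\label{lem:avoid}
  If finitely many polynomial functions $P_i$ on $W$ are all positive
  at some vector $u$, then they are all positive at some vector outside
  any given finite union of proper subspaces.
\end{lemma}

\begin{proof}
  It is enough to avoid one hyperplane $\ker\lambda$, since we can then
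  add $\lambda^2$ to the list of polynomials and repeat. If
  $\lambda(u)=0$, pick $y$ with $\lambda(y)\neq0$. For $0<t\leq1$, the
  differences $|P_i(u+ty)-P_i(u)|$ are at most a constant times $t$. So
  $u+ty$ works for small $t>0$.
\end{proof}

To detect positive vectors in $\rc{u}$, we use the determinant
\[ \Delta(u,x)=Q(u)Q(x)-\chi(u,x)\chi(x,u). \]
If $u$ is positive, then $\chi(u,\pi_u(x))=0$ gives
\begin{equation}\label{eq:schur}
  Q(\pi_u(x))=\chi(x,\pi_u(x))=\Delta(u,x)/Q(u).
\end{equation}
If $u\perp x$, then $\chi(x,u)=-\chi(u,x)$, so
\begin{equation}\label{eq:delta}
  \Delta(u,x)=Q(u)Q(x)+\chi(u,x)^2.
\end{equation}

\begin{lemma}\label{lem:plane}
  Assume that $\F$ is square-dense, that $\dim W\geq3$, and that $\chi$
  is non-degenerate, is not symmetric, and has a positive vector. Then
  there are $u,x\in W$ with $Q(u)>0$ and $\Delta(u,x)>0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:avoid}, there is a positive vector $p$ with
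  $\gamma(p,\cdot)\neq0$. Let $H$ be its orthogonal complement, so that
  $W=\langle p\rangle\oplus H$. Diagonalizing $Q$ on $H$ leaves three
  possibilities. In each of them we find an orthogonal pair $u,x$ and
  use \eqref{eq:delta}.

  If $H$ contains a positive vector $x$, take $u=p$.

  If $H$ contains a vector $x\neq0$ orthogonal to all of $H$, then $x$
  is orthogonal to $W$ and $Q(x)=0$. As $\chi$ is non-degenerate,
  Lemma~\ref{lem:avoid} gives a positive $u$ with $\chi(u,x)\neq0$.
  Then $\Delta(u,x)=\chi(u,x)^2>0$.

  Otherwise, $H$ is negative definite. Since $\gamma(p,p)=0$, there is
  $x\in H$ for which $c=\chi(p,x)=\frac12\gamma(p,x)$ is non-zero. Since
  $\dim H\geq2$, there is a non-zero $y\in H$ orthogonal to $x$. Every
  vector $u=p+ty$ is orthogonal to $x$, and $Q(u)=Q(p)-t^2|Q(y)|$. By
  square-density, we can choose $t$ so that
  \[ 0<Q(u)<c^2/|Q(x)|. \]
  This condition involves only $t^2$, so we may also choose the sign of
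  $t$ so that $|\chi(u,x)|=|c+t\chi(y,x)|\geq|c|$. Then
  $\Delta(u,x)\geq c^2-Q(u)|Q(x)|>0$.
\end{proof}

\begin{remark}
  The last case is an algebraic version of the familiar fact that an
  electric field can be made arbitrarily strong by a transverse Lorentz
  boost. It is the only place where square-density enters our argument.
  The hypothesis cannot simply be dropped: by \eqref{eq:schur} and
  \cite[Example 4.7]{mp}, the lemma fails over $\Q(X)$ with $X$
  infinitely large.
\end{remark}

Non-symmetry can now be preserved by avoiding one hyperplane.

\begin{lemma}\label{lem:key}
  Under the hypotheses of Lemma~\ref{lem:plane}, there is a positive
  vector $u$ such that the restriction of $\chi$ to $\rc{u}$ has a
  positive vector and is not symmetric.
\end{lemma}

\begin{proof}
  Pick $y,z$ with $\gamma(y,z)\neq0$. As $\dim W\geq3$, some $w\neq0$
  satisfies the two linear equations $\gamma(w,y)=\gamma(w,z)=0$. The
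  functional $\chi(\cdot,w)$ is non-zero, so Lemmas~\ref{lem:plane}
  and~\ref{lem:avoid} provide $u$ and $x$ with
  \[ Q(u)>0, \qquad \Delta(u,x)>0, \qquad \chi(u,w)\neq0. \]
  By \eqref{eq:schur}, the vector $\pi_u(x)\in\rc{u}$ is positive. Since
  $w\notin\rc{u}$, we can move $y$ and $z$ into $\rc{u}$ by adding
  multiples of $w$. This does not change $\gamma(y,z)$, so $\gamma$ does
  not vanish on $\rc{u}$.
\end{proof}

\section{Positive factorizations}
\label{sec:positive}

We return to the quadratic space $(V,Q)$ and assume that $\F$ is
square-dense. Every class in $\F^\times/(\F^\times)^2$ has a sign, and
an isometry is called \emph{positive} if its spinor norm is positive. By
Lemma~\ref{lem:step}(c), multiplication by a positive reflection
preserves this sign. The \emph{positive reflection length} of $f$ is the
least number of positive reflections with product $f$.

We begin with the factorizations of length $\dim\Mov(f)$. The zero
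subspace counts as positive definite.

\begin{lemma}\label{lem:minimal}
  A positive isometry $f$ is a product of $m=\dim\Mov(f)$ positive
  reflections if and only if one of the following holds:
  \begin{enumerate}[(i)]
  \item $\Mov(f)$ is positive definite;
  \item $f^2\neq\id$ and $\Mov(f)$ contains a positive vector.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Assume (i) or (ii), and argue by induction on $m$. If $m=0$, then
  $f=\id$. Otherwise $\Mov(f)$ contains positive vectors. For each such
  vector $u$, Lemma~\ref{lem:step} says that $g=r_uf$ is positive and
  that its Wall form is the restriction of $\chi_f$ to the hyperplane
  $\Mov(g)=\rc{u}$. It suffices to choose $u$ so that $g$ satisfies (i)
  or (ii). If $f$ satisfies (i), any $u$ works. If $m\leq2$, again any
  $u$ works, because $\dim\Mov(g)\leq1$ and $\det\chi_g>0$ force (i). In
  the remaining case, $m\geq3$ and $\chi_f$ is not symmetric. Then
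  Lemmas~\ref{lem:key} and~\ref{lem:wall}(c) give a $u$ for which $g$
  satisfies (ii).

  Conversely, let $f=r_{e_1}\dotsm r_{e_m}$ with all $e_i$ positive.
  Remove the factors one at a time from the left. The dimension of the
  moved space falls from $m$ to $0$ in $m$ steps, so each step is in
  case (a) of Lemma~\ref{lem:step}. Hence $e_1,\dotsc,e_m$ is a basis of
  $\Mov(f)$ with $\chi_f(e_i,e_j)=0$ for $i<j$. If $f^2=\id$, then
  $\chi_f$ is symmetric, so this basis is orthogonal and (i) holds. If
  $f^2\neq\id$, then (ii) holds.
\end{proof}

The remaining isometries are handled, as in \cite{mp}, by multiplying by
a suitable positive reflection.

\begin{theorem}[Positive reflection length {\cite[Theorem 4.11]{mp}}]
  \label{thm:main}
  Suppose that $\F$ is square-dense and that the non-degenerate
  quadratic space $(V,Q)$ is not negative definite. Let $f\neq\id$ be a
  positive isometry, and put $m=\dim\Mov(f)$. The positive reflection
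  length of $f$ is $m$ if
  \begin{enumerate}[(i)]
  \item $\Mov(f)$ is positive definite, or
  \item $f$ is not an involution and $\Mov(f)$ is not negative
    semi-definite,
  \end{enumerate}
  and it is $m+2$ in all other cases. Consequently, an isometry of $V$
  is a product of positive reflections if and only if its spinor norm is
  positive.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:step}, each reflection changes the dimension of the
  moved space by exactly one. So a factorization of $f$ into $k$
  reflections has $k\geq m$ and $k\equiv m\pmod2$. In view of
  Lemma~\ref{lem:minimal}, it remains to write $f$ as a product of $m+2$
  positive reflections when (i) and (ii) fail. Note that $V$ contains a
  positive vector, being non-degenerate and not negative definite.

  We first construct such a factorization for every positive
  $f\neq\id$ with $\Mov(f)\neq V$. By Lemma~\ref{lem:avoid}, there is a
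  positive vector $v\notin\Mov(f)\cup\Fix(f)$. The isometry $g=r_vf$ is
  positive, and by Lemma~\ref{lem:step}(b) its moved space has dimension
  $m+1$ and contains $v$. If $g^2=\id$, then $g$ acts as $-\id$ on
  $\Mov(g)$, so $f(v)=r_v(g(v))=r_v(-v)=v$, against the choice of $v$.
  Thus $g$ satisfies (ii) and is a product of $m+1$ positive reflections
  by Lemma~\ref{lem:minimal}. So $f=r_vg$ is a product of $m+2$.

  Now let $\Mov(f)=V$, and take any positive $v$. The isometry $g=r_vf$
  is positive, its moved space has dimension $m-1<\dim V$, and
  $g\neq\id$ because (i) fails for $f$. By the previous paragraph, $g$
  is a product of $m+1$ positive reflections, and again $f$ is a product
  of $m+2$.

  For the last assertion, the identity is the empty product, and every
  product of positive reflections is positive by
  Lemma~\ref{lem:step}(c).
\end{proof}

\end{document}
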